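\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Sing}{\operatorname{SS}}
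\newcommand{\tB}{\widetilde B}
\newcommand{\cw}{\check\omega}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Hecke relations from singular support]{Character sheaves for stable gradings: Hecke relations from singular support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Vilonen and Xue which express the Fourier transforms of nearby cycle sheaves on stably graded Lie algebras through Hecke algebras of complex reflection groups. We show that the Hecke relations in question hold for every equivariant perverse sheaf with nilpotent singular support. The theorems follow by counting dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main results of Vilonen and Xue~\cite{VX} on character sheaves for stably graded Lie algebras. References to~\cite{VX} follow the numbering of its December 2020 version.

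Let $G$ be a simply connected semisimple group, and let $\theta$ be an automorphism inducing a stable grading $\fg=\bigoplus_{i\in\bZ/m\bZ}\fg_i$. Let $K=G^\theta$, let $\fa\subset\fg_1$ be a Cartan subspace, and let $W$ be the little Weyl group, with braid group $B$. Each character $\chi$ of the finite group $I=Z_K(\fa)$ gives a nearby cycle sheaf $P_\chi$ on the nilpotent cone of $\fg_{-1}$, and
\[
\fF P_\chi\cong\IC(\fg_1^{rs},\cM_\chi)
\]
for a representation $\cM_\chi$ of $I\rtimes B$. The problem is to identify $\cM_\chi$. It is solved in~\cite[Theorems 4.3 and 4.7]{VX} when $m$ is the Coxeter or twisted Coxeter number, and in~\cite[Theorems 7.1--7.5]{VX} for the stable gradings of classical type. In each case $\cM_\chi$ is induced from an explicit Hecke algebra. These are the theorems we prove.

The original proof has three stages. First, the main theorem of Grinberg, Vilonen and Xue~\cite{GVX} reduces the problem to rank one. Its proof compares two monodromy actions by Picard--Lefschetz theory and leaves two characters $\rho$ and $\tau$ to be determined. Second, the inner and outer cases of rank one are treated using the quiver description of perverse sheaves on a normal crossings divisor~\cite{GGM}. Third, generators of $I$, their images under reflections, and the character $\tau$ are computed in each classical type. The later papers~\cite{VX2,X} keep the reduction to rank one and bring in $b$-functions to reach further gradings.

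Our observation is that the Hecke relations can be proved without reference to nearby cycles. Let $\cF$ be \emph{any} $K$-equivariant perverse sheaf on $\fg_1$ with nilpotent singular support. In the cases above, the discriminant meets a slice through a generic point of the hyperplane of a reflection $s\in W$ in a union of coordinate hyperplanes. The slice is non-characteristic for $\cF$, and one deduces that the generic monodromy of $\cF$ satisfies
\begin{equation}\label{intro}
\prod_{i=0}^{\nu}\,(z_i\sigma_s^{\,n_i}-1)=0 .
\end{equation}
Here $\sigma_s\in B$ is a braid generator, the $n_i$ are the marks of an affine Dynkin diagram, and the $z_i\in I$ are exponentials of coweights. A module which satisfies these relations and is generated by a $\chi$-eigenvector is a quotient of an induced Hecke module of dimension $|W|$. Since $\cM_\chi$ is such a module and has dimension $|W|$, it is the induced module.

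Thus we need only the first step of~\cite{GVX}, which gives the $\IC$ property, the rank and a cyclic vector (Theorem~\ref{input}). We do not use its reduction to rank one, and $\rho$ never appears. The character $\tau$, checked case by case in~\cite{VX,X}, is trivial for a general reason. No quivers or $b$-functions are needed, and the classical types are handled together by one computation with signed permutations.

Several ingredients come from earlier work. Identifying a module from a cyclic vector, relations and its dimension is Grinberg's method~\cite{G1}. The coordinates and loops in section~\ref{sec-rank1} are adapted from~\cite[\S4]{VX}. Proposition~\ref{nc} is a form of one half of~\cite[Proposition 4.4]{VX}, with a different proof. Slices are used in~\cite{LTVX} to study supports of character sheaves, and in~\cite{BLNS} to compute the Cherednik parameters of the radial parts map; the latter is a $\mathcal D$-module relative of~\eqref{intro}. We do not discuss the endoscopic interpretation in~\cite[\S5]{VX}, which is not used for the theorems above, or the exceptional rank one gradings left aside there, for which see~\cite{X}.

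Section~\ref{sec-prelim} collects the results we quote. In section~\ref{sec-rank1} we prove~\eqref{intro}, and in section~\ref{sec-M} we determine $\cM_\chi$. Section~\ref{sec-classical} makes the answer explicit in classical types.

\section{Preliminaries}\label{sec-prelim}

\subsection{Stable gradings}

Let $G$ be a simply connected semisimple group over $\bC$ and $\theta$ an automorphism of order $m$. Let $\fg_i$ be the eigenspace of $\theta$ with eigenvalue $\zeta^i$, where $\zeta=e^{2\pi\bi/m}$ and $\bi=\sqrt{-1}$. The group $K=G^\theta$ is connected and reductive. We assume that the grading is stable, i.e., that some element of $\fg_1$ has closed $K$-orbit and finite stabilizer. We identify $\fg_1^*$ with $\fg_{-1}$ by the Killing form and write $\cN_{-1}$ for the set of nilpotent elements of $\fg_{-1}$. Fix a Cartan subspace $\fa\subset\fg_1$. The following facts are standard~\cite{Vin,P,RLYG}.
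\begin{enumerate}
\item[(S1)] The group $T=Z_G(\fa)$ is a maximal torus and $I=Z_K(\fa)=T^\theta$ is finite. The group $W=N_K(\fa)/I$ is the centralizer of $\theta$ in $N_G(T)/T$. It is a complex reflection group on $\fa$. The complement $\fa^{rs}$ of its reflection hyperplanes consists of the elements of $\fa$ which are regular in $\fg$.
\item[(S2)] The quotient of $\fg_1$ by $K$ is a map $f:\fg_1\to\fa/W$. Two elements have the same image exactly when their semisimple parts are $K$-conjugate. We put $\fg_1^{rs}=K\cdot\fa^{rs}$.
\item[(S3)] There is a principal $\mathfrak{sl}_2$-triple $(E,H,F)$ with $E\in\fg_1$, $H\in\fg_0$, $F\in\fg_{-1}$. The Kostant slice $\fs=E+Z_{\fg_1}(F)$ consists of regular elements of $\fg$ and maps isomorphically onto $\fa/W$. The action map $K\times\fs\to\fg_1$ is a submersion.
\end{enumerate}
No root vanishes on $\fa$, so $\theta$ permutes the set $\Phi$ of roots in orbits of size $m$. Hence $\dim\fg_0=|\Phi|/m$. For $a\in\fa^{rs}$ the map $\operatorname{ad}a$ is injective on $\fg_0$, and
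\begin{equation}\label{decomp}
\fg_1=\fa\oplus[a,\fg_0].
\end{equation}

\subsection{Braid groups and Hecke algebras}\label{ssec-hecke}

Fix $a_0\in\fa^{rs}$. Let $B=\pi_1(\fa^{rs}/W)$ and let $p:B\to W$ be the natural map. Equivariant local systems on $\fg_1^{rs}$ are representations of
\[
\tB=\pi_1^K(\fg_1^{rs},a_0)=I\rtimes B .
\]
The splitting is obtained by lifting loops to $\fs$. It depends on the choice of an element of $K$ moving $a_0$ into $\fs$, so it is well defined up to conjugation by $I$. If $g(t)$ is a path in $K$ from $1$ to $z\in I$, the loop $g(t)a_0$ represents $z$.

The letter $s$ always denotes a distinguished reflection of $W$, i.e., the generator of determinant $e^{2\pi\bi/|s|}$ of the pointwise stabilizer of a reflection hyperplane $\fa_s$. Here $|s|$ is the order of $s$. A \emph{braid generator} $\sigma_s\in B$ follows some path in $\fa^{rs}$ from $a_0$ to a point near a generic point of $\fa_s$, circles the image of $\fa_s$ in $\fa/W$ once positively, and returns. Relations involving $\sigma_s$ are meant for all such paths.

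Let $W'\subset W$ be a subgroup generated by reflections. Put
\[
B'=p^{-1}(W')=\pi_1(\fa^{rs}/W'),\qquad e_s=[\langle s\rangle:\langle s\rangle\cap W'] .
\]
The braid group of $W'$ is obtained from $B'$ by filling in the hyperplanes with $e_s=|s|$, that is, by imposing $\sigma_s^{e_s}=1$ for these $s$. Its braid generators are the remaining $\sigma_s^{e_s}$. Suppose we are given polynomials $\bar R_s$ of degree $|s|/e_s$, depending only on the $W'$-conjugacy class of $s$, with $\bar R_s(0)\ne0$ and $\bar R_s(1)=0$. Then
\begin{equation}\label{hecke}
\cH_{W'}=\bC[B']/\langle\bar R_s(\sigma_s^{e_s})\mid\text{all }s\rangle
\end{equation}
is a Hecke algebra of $W'$ in the sense of~\cite{BMR}. Its dimension is $|W'|$; see~\cite{E}.

\subsection{Singular support}

We use three general facts about perverse sheaves~\cite[\S\S3.7, 5.4, 5.5, 10.3]{KS}.
\begin{enumerate}
\item[(M1)] The singular support of a subquotient of $\cF$ is contained in $\Sing(\cF)$.
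\item[(M2)] Let $Z$ be a submanifold such that no non-zero covector in $\Sing(\cF)|_Z$ vanishes on $TZ$. Then $\cF|_Z[-\operatorname{codim}Z]$ is perverse, and its singular support lies in the image of $\Sing(\cF)|_Z$ in $T^*Z$.
\item[(M3)] The Fourier transform $\fF$ is an equivalence between $\bC^*$-conic perverse sheaves on a vector space $V$ and on $V^*$. For such a sheaf $\cG$ we have
\[
\Sing(\cG)\subset V\times\operatorname{supp}\fF\cG,\qquad\Sing(\cG)\cap T_0^*V=\operatorname{supp}\fF\cG .
\]
If $\fF\cG$ is supported on the annihilator of a line $\ell\subset V$, then $\cG$ is pulled back from $V/\ell$.
\end{enumerate}

\subsection{Nearby cycle sheaves}

A character $\chi\in\hat I=\operatorname{Hom}(I,\bC^*)$ defines an equivariant local system of rank one on a regular semisimple $K$-orbit in $\fg_{-1}$. Scaling the orbit to $0$ and taking nearby cycles gives a conic equivariant perverse sheaf $P_\chi$ on $\cN_{-1}$. By (M3), the singular support of $\fF P_\chi$ is nilpotent, i.e., contained in $\fg_1\times\cN_{-1}$. The following is all we need about $P_\chi$. Put $\tau(x)=\det(x|_{\fg_1})$ for $x\in I$.

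\begin{theorem}[{\cite[\S4]{GVX}}, building on~\cite{G1,G2}]\label{input}
We have $\fF P_\chi\cong\IC(\fg_1^{rs},\cM_\chi)$, where $\cM_\chi$ is a $\tB$-module of dimension $|W|$ generated by a vector on which $I$ acts through $\chi\tau$.
\end{theorem}

This is a weak form of~\cite[Theorem 2.23]{GVX}, the result on which~\cite{VX} is based. It makes no assertion about relations satisfied by the $\sigma_s$.

\begin{lemma}\label{tau}
The character $\tau$ is trivial.
\end{lemma}
\begin{proof}
By~\eqref{decomp}, $\fg_1\cong\fa\oplus\fg_0$ as a representation of $I$. The action on $\fa$ is trivial. The action on $\fg_0$ has determinant $1$, because $K$ is connected and reductive.
\end{proof}

\section{Rank one slices: the Coxeter and twisted Coxeter cases}\label{sec-rank1}

\subsection{Coordinates}\label{ssec-coord}

Fix $s$. Let $L$ be the derived group of $Z_G(\fa_s)$ and $\fl$ its Lie algebra. The group $L$ is simply connected, and its root system $\Phi_s$ consists of the roots vanishing on $\fa_s$. We have $\fa=\fa_s\oplus(\fa\cap\fl)$, and the grading on $\fl$ is stable with Cartan subspace the line $\fa\cap\fl$. The pointwise stabilizer of $\fa_s$ in $N_G(T)/T$ is the Weyl group of $L$. So by (S1) the little Weyl group of $L$ is $\langle s\rangle$.

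Let $E_s\in\fl_1$ be a regular nilpotent element of $\fl$. Complete it to an $\mathfrak{sl}_2$-triple with neutral element in $\fl_0$, and let $\fh$ be the centralizer of that element in $\fl$. Then $\fh$ is a $\theta$-stable Cartan subalgebra, $\fh^\theta$ is a Cartan subalgebra of $\fl_0$, and $E_s=\sum X_\alpha$ is a sum of simple root vectors. Let $\Delta_1,\dots,\Delta_\nu$ be the $\theta$-orbits of simple roots, and let $\cw_\alpha\in\fh$ be the fundamental coweights. Put
\[
Y_i=\sum_{\alpha\in\Delta_i}X_\alpha\in\fl_1,\qquad
\cw_i=\sum_{\alpha\in\Delta_i}\cw_\alpha,\qquad
z_i=\exp(2\pi\bi\,\cw_i)\in Z(L)^\theta\subset I .
\]
The $\cw_i$ form a basis of $\fh^\theta$, and $[\cw_i,Y_j]=\delta_{ij}Y_j$.

\begin{definition}
We say that $s$ is of \emph{Coxeter type} if $\fl_0=\fh^\theta$, or equivalently if $|\Phi_s|=m\nu$.
\end{definition}

Assume this for the rest of the section. Then $L^\theta$ is a torus, and $\dim\fl_1=\nu+1$ by~\eqref{decomp}. Complete the $Y_i$ to a basis of $\fl_1$ by a weight vector $Y_0$, and write $[\cw_i,Y_0]=-n_iY_0$. The integers $n_i$ are positive: otherwise some $\cw_i$ would have no negative weight on $\fl_1$, contradicting stability. Set $n_0=1$ and $z_0=1$.

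Let $y_0,\dots,y_\nu$ be the coordinates on $\fl_1$ in this basis, and $\xi_0,\dots,\xi_\nu$ the dual coordinates on $\fl_{-1}=\fl_1^*$. The $L^\theta$-invariants on $\fl_1$ are generated by $q=\prod y_i^{n_i}$, so
\[
n_0+\dots+n_\nu=|s| .
\]
Likewise $\prod\xi_i^{n_i}$ is invariant, so $\xi_0\cdots\xi_\nu$ vanishes on the nilpotent elements of $\fl_{-1}$.

On $\fl$ we have $\theta=\operatorname{Int}(\check\rho(\zeta))\circ\vartheta$, where $\check\rho=\sum\cw_i$ and $\vartheta$ preserves the pinning $\{X_\alpha\}$. As all pinnings are conjugate, the pairs $(n_i,z_i)$ depend only on the root datum of $L$ and the diagram automorphism $\vartheta$, and not on $E_s$. If $\fl$ is simple, the condition $|\Phi_s|=m\nu$ says that $m$ is the Coxeter number, or the twisted Coxeter number when $\vartheta\ne1$. In that case $Y_0,\dots,Y_\nu$ are Kac's generators, and the $n_i$ are the marks of the affine diagram of $(\fl,\vartheta)$; see~\cite[Chapter 8]{K}.

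\subsection{The Hecke relation}

Since $z_i$ is central in $L$, it commutes with $\sigma_s$. Put
\[
Q_s=\prod_{i=0}^\nu(z_i\sigma_s^{n_i}-1)\in\bC[\tB].
\]

\begin{theorem}\label{relation}
Let $s$ be of Coxeter type.
\begin{enumerate}
\item[(i)] The element $Q_s$ commutes with $I$.
\item[(ii)] Let $\cF$ be a $K$-equivariant perverse sheaf on $\fg_1$ with nilpotent singular support. Then $\cF|_{\fg_1^{rs}}$ is a shifted local system, and $Q_s$ annihilates the corresponding $\tB$-module.
\end{enumerate}
\end{theorem}

The analytic content of the theorem is in the following statement.

\begin{prop}\label{nc}
Let $U\subset\bC^{\nu+1}$ be an open neighbourhood of $0$ such that the inclusion of $U^\circ=U\cap(\bC^*)^{\nu+1}$ in $(\bC^*)^{\nu+1}$ is a homotopy equivalence. Let $\cG$ be a perverse sheaf on $U$ whose restriction to $U^\circ$ is a shifted local system $M$. Let $\gamma_i$ be the loop which rotates the $i$-th coordinate. If $\xi_0\cdots\xi_\nu$ vanishes on $\Sing(\cG)\cap T_0^*U$, then $\prod_i(\gamma_i-1)=0$ on $M$.
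\end{prop}
\begin{proof}
Extend $M$ to $(\bC^*)^{\nu+1}$. The sheaf $\IC(M)$ on $\bC^{\nu+1}$ is conic, and its restriction to $U$ is a subquotient of $\cG$. By (M1) and (M3), $\cE=\fF\IC(M)$ is supported on $\{\xi_0\cdots\xi_\nu=0\}$.

Let $\cE_i$ be the largest perverse subsheaf of $\cE$ supported on $\{\xi_0\cdots\xi_i=0\}$, so that $0=\cE_{-1}\subset\cE_0\subset\dots\subset\cE_\nu=\cE$. This construction commutes with restriction to open sets, so $\cE_i/\cE_{i-1}$ is supported on $\{\xi_i=0\}$. Transforming back, we obtain by (M3) a filtration of $\IC(M)$ whose $i$-th quotient is constant in the direction of the $i$-th coordinate. Hence $M$ has a filtration with $(\gamma_i-1)M_i\subset M_{i-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relation}]
\emph{The slice.} Let $b\in\fa_s$ be the generic point approached by the path defining $\sigma_s$, so that $Z_\fg(b)=Z_\fg(\fa_s)$. By (S2) and (S3), a point of $\fs$ is $K$-conjugate to an element with semisimple part $b$. That element is regular, so its nilpotent part lies in $\fl_1$ and is regular in $\fl$. We take this nilpotent part as $E_s$. Thus
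\begin{equation}\label{kostant}
b+E_s\in K\cdot\fs .
\end{equation}
Choose $a_1\in\fa\cap\fl$ with $q(a_1)=1$, and let $U=\{y\in\fl_1\mid|q(y)|<\delta\}$ with $\delta$ small. For $y\in U$, the semisimple part of $b+y$ is $L^\theta$-conjugate to $b+ca_1$, where $c^{|s|}=q(y)$. Therefore $Z_\fg(b+y)\subset Z_\fg(b)$, and $b+y\in\fg_1^{rs}$ exactly when all $y_i\ne0$.

\emph{The loops.} All points of $\fa^{rs}$ have stabilizer $I$. So we may move the base point along the path defining $\sigma_s$ and assume that $a_0=b+ca_1\in b+U$. Rotating the coordinates of $ca_1$ gives commuting elements $\gamma_0,\dots,\gamma_\nu\in\tB$. The group $I$ fixes $b$ and $a_0$ and normalizes $\fl_0$ and $\fl_1$. It therefore permutes the weight spaces $\bC Y_i$, and with them the $\gamma_i$. Hence $\prod_i(\gamma_i-1)$ commutes with $I$.

For $i\ge1$ the loop $\exp(2\pi\bi t\cw_i)\,a_0$, $0\le t\le1$, represents both $z_i$ and $\gamma_i\gamma_0^{-n_i}$. Thus
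\[
\gamma_i=z_i\gamma_0^{n_i}.
\]
An element of $L^\theta$ carries $\gamma_0$ to the loop $b+E_s+tY_0$, $|t|=|c|^{|s|}$. By~\eqref{kostant} and the submersion property in (S3), on a small disc around $t=0$ we can write $b+E_s+tY_0=g(t)\kappa(t)$ with continuous $g(t)\in K$ and $\kappa(t)\in\fs$. So $\gamma_0$ is represented by a loop in $\fs$. Its image in $\fa/W$ is that of $b+t^{1/|s|}a_1$, which is $\sigma_s$. Thus $\gamma_0$ is $I$-conjugate to $\sigma_s$, and we conclude that
\[
Q_s=\prod_{i=0}^\nu(\gamma_i-1).
\]
This proves (i).

\emph{The singular support.} Let $(x,\xi)\in\Sing(\cF)$. By equivariance $\xi$ is orthogonal to $[\fg_0,x]$, i.e., $[x,\xi]=0$. If $x\in\fg_1^{rs}$, then $\xi$ is semisimple as well as nilpotent, so $\xi=0$. Hence $\cF|_{\fg_1^{rs}}$ is a shifted local system.

If $x\in b+U$, then $\xi$ is a nilpotent element of $Z_\fg(b)$, so it is a nilpotent element of $\fl_{-1}$. The restriction map $\fg_{-1}\to\fl_1^*=\fl_{-1}$ is the identity on $\fl_{-1}$. By (M2), a shift of $\cF|_{b+U}$ is perverse and $\xi_0\cdots\xi_\nu$ vanishes on its singular support. Proposition~\ref{nc} now gives (ii).
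\end{proof}

\section{The local system \texorpdfstring{$\cM_\chi$}{M}}\label{sec-M}

In this section we assume that every $s$ is of Coxeter type. For $\chi\in\hat I$ let $W_\chi$ be its stabilizer in $W$, and let $W_\chi^0$ be the subgroup generated by the reflections in $W_\chi$. With $(n_i,z_i)$ attached to $s$ as above, put
\begin{equation}\label{R}
R_{\chi,s}(x)=\prod_{i=0}^\nu\big(\chi(z_i)x^{n_i}-1\big).
\end{equation}
This polynomial has degree $|s|$, vanishes at $1$, and depends only on the $W_\chi$-conjugacy class of $s$. Call a reflection subgroup $W'\subset W_\chi$ \emph{admissible} if for every $s$ we can write $R_{\chi,s}(x)=\bar R_s(x^{e_s})$, with $e_s$ as in subsection~\ref{ssec-hecke}. These $\bar R_s$ then define a Hecke algebra $\cH_{W'}$ by~\eqref{hecke}.

\begin{theorem}\label{main}
The subgroup $W_\chi^0$ is admissible. For any admissible $W'$ we have
\begin{equation}\label{M}
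\cM_\chi\cong\bC[\tB]\otimes_{\bC[I\rtimes B']}(\bC_\chi\otimes\cH_{W'}),
\end{equation}
where $I$ acts on the first factor of $\bC_\chi\otimes\cH_{W'}$ and $B'$ on the second. The module $\cM_\chi$ depends only on the $W$-orbit of $\chi$.
\end{theorem}
\begin{proof}
Let $1_\chi\in\bC[I]$ be the idempotent of $\chi$. Then $Q_s1_\chi=R_{\chi,s}(\sigma_s)1_\chi$. By Theorem~\ref{relation}(i) this element is unchanged by left multiplication by $1_\chi$. The elements $\sigma_s^j1_\chi$ are linearly independent, and $1_\chi\sigma_s^j1_\chi$ equals $\sigma_s^j1_\chi$ or $0$ according as $s^j$ fixes $\chi$ or not. So $x^j$ occurs in $R_{\chi,s}$ only if $s^j\in W_\chi$. This says that $W_\chi^0$ is admissible.

Let $W'$ be admissible. Let $N$ be a $\tB$-module killed by all $Q_s$ and generated by a vector $v$ on which $I$ acts through $\chi$. The subspace $1_\chi N$ is stable under $B'$, and $Q_s$ acts on it as $\bar R_s(\sigma_s^{e_s})$. So $B'$ acts on it through $\cH_{W'}$. By Frobenius reciprocity, $1\otimes1\mapsto v$ extends to a surjection from the right hand side of~\eqref{M} onto $N$. The source of this map has dimension $[W:W']\cdot|W'|=|W|$.

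By Theorem~\ref{input}, Lemma~\ref{tau} and Theorem~\ref{relation}(ii) we may take $N=\cM_\chi$. It has dimension $|W|$, so the surjection is an isomorphism. We may equally take $N=\cM_{w\chi}$ for $w\in W$, after translating its generator by a lift of $w^{-1}$.
\end{proof}

The case of rank one gives~\cite[Theorems 4.3 and 4.7]{VX}, without distinguishing inner from outer automorphisms.

\begin{corollary}\label{rank1}
Suppose that $\dim\fa=1$ and $\fg_0$ is abelian, as happens when $G$ is almost simple and $m$ is the Coxeter or twisted Coxeter number. Then $\tB=Z(G)^\theta\times\bZ$ and
\[
\cM_\chi\cong\bC_\chi\otimes\bC[x]\Big/\Big((x-1)\prod_{i=1}^\nu(\chi(z_i)x^{n_i}-1)\Big),
\]
where $1\in\bZ$ acts by $x$.
\end{corollary}
\begin{proof}
Here $L=G$ and $K$ is a torus. An element of $K$ fixing $a_1$ fixes every $Y_i$, so all simple roots are trivial on it. Thus $I=Z(G)^\theta$, and we apply Theorem~\ref{main} with $W'=W$.
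\end{proof}

Recall that a character sheaf is a simple equivariant perverse sheaf on $\fg_1$ with nilpotent singular support. The next statement contains~\cite[Corollary 7.6]{VX}.

\begin{corollary}
The character sheaves with support $\fg_1$ are the $\IC(\fg_1^{rs},\pi)$, where $\pi$ is a composition factor of some $\cM_\chi$. Every such $\pi$ is a quotient of some $\cM_\chi$.
\end{corollary}
\begin{proof}
These sheaves are character sheaves by (M1). Conversely, let $\pi$ be the generic monodromy of a character sheaf of full support. It is irreducible, so it is generated by any $I$-eigenvector, and it is killed by the $Q_s$. Take $N=\pi$ in the proof of Theorem~\ref{main}.
\end{proof}

The converse part was obtained for all stable gradings, by other means, in~\cite{LTVX}. It is also shown there that these sheaves are exactly the cuspidal character sheaves.

\section{Stable gradings of classical types}\label{sec-classical}

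We now treat the gradings in~\cite[Table 1]{VX}. Two of them are read off from Corollary~\ref{rank1}. For the inner grading of order $n$ on $SL(n)$, all marks are $1$ and $z_j=z_1^j$. If $\chi$ has order $n/d$, the polynomial is therefore $(x^{n/d}-1)^d$ up to a scalar. For ${}^3D_4$ with $m=12$ we have $I=1$, the marks are $1,2,1$, and the polynomial is $(x-1)^3(x+1)$. This is~\cite[Theorem 7.1]{VX}.

\subsection{The Hecke algebras}

The other gradings have order $m=2l$ and fall into the six families of Table~\ref{t1}. The automorphism is outer in cases A and A$'$, where our $l$ is the $d$ of~\cite{VX}. In each family $W=\Gamma_r$, where $\Gamma_j$ is the group of monomial matrices shown in the table. For such a group $\Gamma$, let $\cH^{a,b}(\Gamma)$ be the Hecke algebra with relation $(\sigma-1)^2=0$ for the non-diagonal reflections and $(\sigma-1)^a(\sigma+1)^b=0$ for the diagonal ones.

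\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c|c|c}
\hline
Case&$G$&$\Gamma_j$&$k$&$(a,b)$&$(a',b')$\\\hline
A&$SL(rl)$, $l$ odd&$G(l,1,j)$&$0\le k\le r/2$&$(\frac{l+1}2,\frac{l-1}2)$&$(\frac{l+1}2,\frac{l-1}2)$\\
A$'$&$SL(rl+1)$, $l\ge3$ odd&$G(l,1,j)$&$0\le k\le r$&$(\frac{l+1}2,\frac{l-1}2)$&$(\frac{l+3}2,\frac{l-3}2)$\\
B&$Spin(2rl+1)$&$G(m,1,j)$&$0\le k\le r/2$&$(l+1,l-1)$&$(l+1,l-1)$\\
C&$Sp(2rl)$&$G(m,1,j)$&$0\le k\le r$&$(l,l)$&$(l+1,l-1)$\\
D&$Spin(2rl)$&$G(m,2,j)$&$0\le k\le r/2$&$(l,0)$&$(l,0)$\\
D$'$&$Spin(2rl+2)$, $l\ge2$&$G(m,1,j)$&$0\le k\le r$&$(l,l)$&$(l+2,l-2)$\\\hline
\end{tabular}
\medskip
\caption{The six families}\label{t1}
\end{table}

\begin{theorem}\label{classical}
The $W$-orbits in $\hat I$ are the following. For each of them $\fF P_\chi\cong\IC(\fg_1^{rs},\cM_\chi)$, with $\cM_\chi$ given by~\eqref{M} for the stated $W'$ and $\cH_{W'}$.

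{\rm(i)} There is one orbit, represented by $\chi_k$, for each $k$ in Table~\ref{t1}. For it
\[
W'=\Gamma_k\times\Gamma_{r-k},\qquad\cH_{W'}=\cH^{a,b}(\Gamma_k)\otimes\cH^{a',b'}(\Gamma_{r-k}).
\]
The index $[W_\chi:W']$ is a product of two factors: $2$ if $k=r/2$ in cases {\rm A, B, D}, and $2$ if $k>0$ in case {\rm D}. Each factor is $1$ otherwise.

{\rm(ii)} In cases {\rm B, D, D}$'$ there are further orbits, which we call spin orbits. There are two in case {\rm D} with $r$ even and in case {\rm D}$'$ with $r$ odd, and one otherwise. For each of them $W'\cong G(l,1,r)$ and $\cH_{W'}=\cH^{a,b}(G(l,1,r))$, where
\[
(a,b)=\begin{cases}
(\lfloor l/2\rfloor+1,\ \lfloor(l-1)/2\rfloor)&\text{in case {\rm B}},\\
(\lfloor(l+1)/2\rfloor,\ \lfloor l/2\rfloor)&\text{in case {\rm D}},\\
(l/2,\ l/2)&\text{in case {\rm D}$'$, $l$ even},\\
((l+3)/2,\ (l-3)/2)&\text{in case {\rm D}$'$, $l$ odd}.
\end{cases}
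\]
The index $[W_\chi:W']$ is $2$ in case {\rm B}, and equals the number of spin orbits in cases {\rm D} and {\rm D}$'$.
\end{theorem}

This is~\cite[Theorems 7.2--7.5]{VX}. To prove it we list the orbits and evaluate~\eqref{R}.

\subsection{The orbits}

By the classification in~\cite[\S7]{RLYG}, in all six families $\theta$ acts on $T$ through a signed permutation of the following shape. There is a lattice $\Lambda$ with orthonormal basis
\[
\theta^c\ep_i\quad(1\le i\le r,\ 0\le c<l),\qquad\text{where }\theta^l\ep_i=-\ep_i .
\]
In the primed cases there is one more basis vector $\ep_0$, with $\theta\ep_0=-\ep_0$. Terms involving $\ep_0$ are to be omitted in the unprimed cases. We call the span of the $\theta^c\ep_i$ the $i$-th block.

In cases A and A$'$ the standard coordinates are $\ep_0$ and the $\theta^{2c}\ep_i$, and $X=X^*(T)$ is the quotient of $\Lambda$ by their sum. In the other cases the standard coordinates are the basis vectors. We have $X=\Lambda$ in case C. In cases B, D, D$'$ we have $X=\Lambda+\bZ\omega$, where $\omega$ is half the sum of the basis vectors.

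Let $t_i$ act as $\theta$ on the $i$-th block and on $\ep_0$, and trivially on the other blocks. Then $W$ is generated by the group $S_r$ permuting the blocks, together with the $t_i^2$ (cases A, A$'$), the $t_i$ (cases B, C, D$'$), or the $t_it_j$ (case D).

Since $I$ is the kernel of $1-\theta$ on $T$, we have
\[
\hat I=X/(1-\theta)X .
\]
Now $V=\Lambda/(1-\theta)\Lambda$ is the $\mathbb F_2$-vector space with basis the classes $\bar\ep_i$, including $\bar\ep_0$. Let $\eta$ be the sum of this basis. In cases A and A$'$ the sum of the standard coordinates has class $\eta$, because $l$ is odd. In cases B, D, D$'$ we have $(1-\theta)\omega=\ep_0+\ep_1+\dots+\ep_r$. Therefore
\[
\hat I=V\ \ (\mathrm C),\qquad\hat I=V/\langle\eta\rangle\ \ (\mathrm A,\mathrm A'),\qquad
\hat I=V/\langle\eta\rangle\ \sqcup\ \big(\omega+V/\langle\eta\rangle\big)\ \ (\mathrm B,\mathrm D,\mathrm D').
\]

The $t_i$ act trivially on $V$, and $S_r$ permutes $\bar\ep_1,\dots,\bar\ep_r$. Adding $\eta$ removes $\bar\ep_0$ in the primed cases, and exchanges $k$ with $r-k$ in cases A, B, D. So the orbits coming from $V$ are represented by
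\[
\chi_k=\bar\ep_1+\dots+\bar\ep_k,
\]
with $k$ as in Table~\ref{t1}. The stabilizer of $\chi_k$ is the preimage in $W$ of $S_k\times S_{r-k}$, enlarged by the exchange of the two halves when $k=r/2$ in cases A, B, D. This gives the index in (i).

Next, $S_r$ fixes $\omega$ and $t_i\omega=\omega-\ep_i-\ep_0$. So $t_i$ acts on $\omega+V/\langle\eta\rangle$ as translation by $\bar\ep_i+\bar\ep_0$, and
\[
W'=\langle S_r,t_1^2,\dots,t_r^2\rangle=G(l,1,r)
\]
fixes the class of $\omega$. In case B the translations by elements of $W$ fill $V$. In cases D and D$'$ they fill the subspace of vectors with an even number of non-zero coordinates. Hence there are two spin orbits in these cases if $\eta$ lies in that subspace, and one if not. This is the count in (ii). The indices follow by comparing the size of an orbit with $[W:W']$, which is $2^r$ in cases B, D$'$ and $2^{r-1}$ in case D.

A second spin orbit, when present, contains $t_r\omega$ (case D) or $\omega-\ep_0$ (case D$'$). This is the image of $\omega$ under an automorphism of the root datum commuting with $\theta$. Such an automorphism transports $W'$ and the polynomials~\eqref{R}. So it suffices to consider $\chi_k$ and the class of $\omega$.

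\subsection{The polynomials}

If $\chi$ is the class of $\lambda\in X$, then $\chi(z_j)=e^{2\pi\bi\langle\lambda,\cw_j\rangle}$. As $z_j$ is central in $L$, we may compute $\cw_j$ in the torus $T$, using any system of simple roots of $\Phi_s$.

\emph{Non-diagonal reflections.} Let $s$ exchange $\ep_i$ and $\theta^h\ep_j$, where $1\le i<j\le r$ and $h\in\bZ/m\bZ$ is even in cases A, A$'$. Then $\Phi_s$ is the $\theta$-orbit of $\beta=\ep_i-\theta^h\ep_j$. It has type $A_1^l$, and $\theta$ permutes the factors cyclically. So $\nu=1$ and $s$ is of Coxeter type. We have $n_1=1$ because $|s|=2$, and
\[
\chi(z_1)=(-1)^u,\qquad u=\sum_{c=0}^{l-1}(\lambda,\theta^c\beta).
\]
For $\lambda=\ep_1+\dots+\ep_k$, the integer $u$ is even exactly when $i,j\le k$ or $i,j>k$. For $\lambda=\omega$, it is $0$ when $h=0$ and changes by $\pm1$ each time $h$ increases by $1$. In both cases $u$ is even exactly when $s\in W'$. Thus, up to sign,
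\begin{equation}\label{nondiag}
R_{\chi,s}=(x-1)^2\ \text{ if }s\in W',\qquad R_{\chi,s}=x^2-1\ \text{ if }s\notin W' .
\end{equation}

\emph{Diagonal reflections.} Let $\langle s\rangle=\langle t_i\rangle\cap W$, and suppose that this group is non-trivial. Then $\Phi_s$ consists of the roots in the span of the $i$-th block and $\ep_0$. Its type is given in Table~\ref{t2}. In each row $|\Phi_s|=m\nu$, so $s$ is of Coxeter type.

In the standard coordinates of this span, $\cw_j=(1^j,0,\dots,0,(-1)^j)$ in cases A, A$'$ and $\cw_j=(1^j,0,\dots,0)$ in the other cases; exponents denote repetition. The exceptions are
\[
\cw_\nu=\tfrac12(1^\nu,(-1)^\nu)\ \ (\mathrm A'),\qquad
\cw_\nu=\tfrac12(1^l)\ \ (\mathrm C),\qquad
\cw_{\nu-1},\cw_\nu=\tfrac12(1^l,\mp1)\ \ (\mathrm D').
\]
The weight $\ep_1+\dots+\ep_k$ restricts to $(1,0,\dots,0)$ if $i\le k$ and to $0$ if $i>k$. The weight $\omega$ restricts to $\frac12(1,\dots,1)$. Pairing these vectors gives the last two columns of the table.

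\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
\hline
Case&$\Phi_s$&$\nu$&$n_1,\dots,n_\nu$&$\chi_k(z_j)$ for $i\le k$&$\omega(z_j)$\\\hline
A&${}^2A_{l-1}$&$\frac{l-1}2$&$2,\dots,2$&$1,\dots,1$&\\
A$'$&${}^2A_l$&$\frac{l+1}2$&$1,2,\dots,2,1$&$1,\dots,1,-1$&\\
B&$B_l$&$l$&$1,2,\dots,2$&$1,\dots,1$&$(-1)^j$\\
C&$C_l$&$l$&$2,\dots,2,1$&$1,\dots,1,-1$&\\
D&${}^2D_l$&$l-1$&$1,\dots,1$&$1,\dots,1$&$(-1)^j$\\
D$'$&$D_{l+1}$&$l+1$&$1,2,\dots,2,1,1$&$1,\dots,1,-1,-1$&$(-1)^j$ for $j<l$; $\bi^{l-1},\bi^{l+1}$\\\hline
\end{tabular}
\medskip
\caption{The diagonal reflections}\label{t2}
\end{table}

Substituting in~\eqref{R}, we obtain the following polynomials up to scalars. The upper sign applies when $i>k$ and the lower sign when $i\le k$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
&R_{\chi_k,s}&R_{\omega,s}\\\hline
\mathrm A&(x-1)(x^2-1)^{(l-1)/2}&\\
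\mathrm A'&(x-1)^2(x^2-1)^{(l-3)/2}(x\mp1)&\\
\mathrm B&(x-1)^2(x^2-1)^{l-1}&(x^2-1)\prod_{j=2}^l(x^2-(-1)^j)\\
\mathrm C&(x-1)(x^2-1)^{l-1}(x\mp1)&\\
\mathrm D&(x-1)^l&\prod_{j=0}^{l-1}(x-(-1)^j)\\
\mathrm D'&(x-1)^2(x^2-1)^{l-2}(x\mp1)^2&(x^2-1)(x^2+(-1)^l)\prod_{j=2}^{l-1}(x^2-(-1)^j)
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{classical}]
We have listed the orbits and shown that every $s$ is of Coxeter type. A diagonal reflection has $e_s=1$, except for the spin orbits in cases B and D$'$. There $e_s=2$, and $R_{\omega,s}$ is a polynomial in $x^2$. Together with~\eqref{nondiag}, this shows that $W'$ is admissible, so Theorem~\ref{main} applies. The exponents in the statement are the multiplicities of the roots $1$ and $-1$ of the polynomials above, regarded as polynomials in $x^{e_s}$.
\end{proof}

\begin{remark}
The groups $W'$ are those displayed as $W^0_{\fa,\chi}$ in~\cite[\S7]{VX}. A reflection outside $W'$ changes $\chi$ by $\bar\ep_i+\bar\ep_j$ or by $\bar\ep_i+\bar\ep_0$, so $W'=W_\chi^0$ for $r\ge3$. For $r\le2$ this vector may equal $\eta$, and then $W'$ is smaller than $W_\chi^0$. This already happens for $SL(2)$. By Theorem~\ref{main}, formula~\eqref{M} holds with either group.
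\end{remark}

\end{document}
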